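\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The multiplicative Hilbert operator on Bergman spaces]{The Spectrum of the Multiplicative Hilbert Operator on Bergman Spaces of Dirichlet Series: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

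\begin{document}

\begin{abstract}
For $\alpha>1$, let $T_\alpha$ be the multiplicative Hilbert operator on the Bergman space of Dirichlet series with reproducing kernel $\zeta(s+\overline w)^\alpha-1$, and put $\Lambda_\alpha=\Gamma(\alpha/2)^2/\Gamma(\alpha)$. Ma, Lu and Zu proved that the spectrum of $T_\alpha$ consists of a purely absolutely continuous band $[0,\Lambda_\alpha]$ of multiplicity one and finitely many simple eigenvalues above it, which are present exactly when $\alpha$ exceeds a critical value in $(1,2)$. We give a short, self-contained proof of their full theorem. One analytic family of Fredholm operators determines the continuous spectrum and its multiplicity, and shows that the discrete spectrum is finite. One lemma on sign changes, proved by Descartes' rule and an even reflection, excludes embedded eigenvalues and shows that the remaining eigenvalues are simple.
\end{abstract}

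\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

By the work of Magnus \cite{Magnus} and Rosenblum \cite{Rosenblum}, the Hilbert matrix has simple, purely absolutely continuous spectrum filling $[0,\pi]$. Brevig, Perfekt, Seip, Siskakis and Vukoti\'c \cite{BPSSV} introduced its counterpart on the Hardy space of Dirichlet series,
\[
  H=\left(\frac1{\sqrt{ln}\,\log(ln)}\right)_{l,n\ge2}.
\]
Their analysis was completed by Perfekt and Pushnitski \cite{PP}.

\medskip
\noindent\textbf{Theorem A} (\cite{BPSSV,PP})\textbf{.}
The spectrum of $H$ on $\ell^2$ is $[0,\pi]$. It is purely absolutely continuous and has multiplicity one.
\medskip

Multiplicative Hankel forms on Bergman spaces of Dirichlet series were considered in \cite{Bayart}. Ma, Lu and Zu \cite{MLZ} recently determined the spectrum of the Bergman analogue $T_\alpha$ of $H$, and found that it can have eigenvalues.

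Their proof uses a separate method for each assertion. The absolutely continuous spectrum comes from a theorem of Fedele and Pushnitski \cite{FP}, which rests on trace class scattering theory. Singular continuous spectrum is excluded by Mourre theory, following Howland \cite{Howland}. Finiteness of the discrete spectrum comes from a Birman--Schwinger expansion at the threshold, and its simplicity from exterior powers. The longest part concerns embedded eigenvalues. There the Mellin transform of an eigenfunction is continued to a half-plane. If it has no poles, a unique continuation argument applies. If it has poles, the resulting oscillation is compared, through total positivity, with Szeg\H{o}-type eigenvalue asymptotics on long intervals.

For unweighted positive Hankel operators, which correspond to $\alpha=1$, simplicity of the spectrum and bounds on the number of generalized eigenfunctions are known in much greater generality \cite{PT,Pushnitski}. Those results depend on anticommutation identities of rank one or two, which we do not use.

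\subsection{Main results}

Write $\zeta(s)^\alpha=\sum_{n\ge1}d_\alpha(n)n^{-s}$. Let $\A^2_{\alpha,0}$ be the Hilbert space of Dirichlet series with orthonormal basis $\sqrt{d_\alpha(n)}\,n^{-s}$, $n\ge2$. On Dirichlet polynomials in this space, set
\[
  (T_\alpha f)(s)=\int_{1/2}^\infty f(t)\bigl(\zeta(s+t)^\alpha-1\bigr)\Bigl(t-\frac12\Bigr)^{\alpha-1}\dd t .
\]
Termwise integration gives the matrix of $T_\alpha$ in this basis:
\begin{equation}\label{eq:matrix}
  \left(\frac{\Gamma(\alpha)\sqrt{d_\alpha(l)d_\alpha(n)}}{\sqrt{ln}\,(\log(ln))^\alpha}\right)_{l,n\ge2}.
\end{equation}
We identify $T_\alpha$ with this matrix, acting on $\ell^2$. Our purpose is to give a simpler proof of the main theorem of \cite{MLZ}.

\begin{theorem}[Ma--Lu--Zu]\label{thm:main}
For $\alpha>1$ put $\Lambda_\alpha=\Gamma(\alpha/2)^2/\Gamma(\alpha)$.
\begin{enumerate}
\item The operator $T_\alpha$ is bounded, non-negative and injective.
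\item We have $\sigma_{\rm ess}(T_\alpha)=\sigma_{\rm ac}(T_\alpha)=[0,\Lambda_\alpha]$ and $\sigma_{\rm sc}(T_\alpha)=\varnothing$. The multiplicity of the absolutely continuous spectrum is one.
\item No point of $[0,\Lambda_\alpha]$ is an eigenvalue of $T_\alpha$.
\item The interval $(\Lambda_\alpha,\infty)$ contains only finitely many eigenvalues of $T_\alpha$, and each of them is simple.
\item For exactly one $\alpha_*\in(1,2)$, the ratio $\|T_\alpha\|/\Lambda_\alpha$ equals $1$ for $1<\alpha\le\alpha_*$ and increases strictly for $\alpha\ge\alpha_*$. Thus $T_\alpha$ has an eigenvalue above $\Lambda_\alpha$ if and only if $\alpha>\alpha_*$.
\end{enumerate}
\end{theorem}

Besides standard operator theory, the proof uses three classical results, all stated in Section~\ref{sec:prelim}: the continuity theorem for Laplace transforms, Krein's index theorem, and the analytic Fredholm theorem. No result of \cite{MLZ} or \cite{FP} is assumed. The argument also applies at $\alpha=1$, where it gives Theorem~A. The paper \cite{MLZ} contains further results, on general weighted Hankel operators and on $\|T_\alpha\|$ for large $\alpha$, which we do not treat.

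\subsection{Proof strategy for Theorem~\ref{thm:main}}

As in \cite{PP,MLZ}, we pass to an integral operator $K$. In logarithmic variables, $K$ is a Wiener--Hopf operator with symbol $m$, up to an exponentially decaying kernel. For $0<\lambda\le\Lambda_\alpha$, the operator $K-\lambda$ has index $-1$ on a space of exponentially decaying functions. Adjoining one plane wave to this space gives an analytic family of index zero, whose inverse continues the resolvent across $(0,\Lambda_\alpha]$. This yields part~(2) and the finiteness in part~(4). The device is the far-field/core decomposition of Pogan and Scheel \cite{PS}, applied to nonlocal operators in \cite{FS}. The proof that the multiplicity is one is in the spirit of Krein's method of directing functionals.

Adjoining two plane waves gives a solution $w$ of the eigenvalue equation that does not decay at $+\infty$. The main point is that \emph{such a solution cannot change sign on the half-line $(-\infty,\log\log2)$}. To prove this, we cut $w$ at a distant crest, reflect it, and apply Descartes' rule of signs. If there were an eigenfunction $v$, the same would hold for every $w+cv$, and this is impossible. We therefore never need to know how fast an eigenfunction decays. The same lemma gives the simplicity in part~(4).

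The idea of using total positivity against embedded eigenvalues comes from \cite{MLZ}, where it is attributed to a suggestion of GPT-5.6. The reflection argument, and its application to a non-decaying solution, appear to be new.

For part~(5) we keep the plan of \cite{MLZ}, including its test functions and its comparison of kernels. We replace its triple beta integral by an inequality between symbols, and we prove directly the required estimate for $\zeta'/\zeta$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the classical results. Parts~(1) and~(2) are proved in Section~\ref{sec:continuous}, part~(3) in Section~\ref{sec:embedded}, and parts~(4) and~(5) in Section~\ref{sec:above}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Divisor weights in logarithmic variables}

Fix $\alpha\ge1$. We omit the subscript $\alpha$ unless this parameter varies. The coefficients $d_\alpha(n)$ are positive, and are polynomials in $\alpha$. For $t>0$ put
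\[
  \phi(t)=\zeta(1+t)^\alpha-1=\sum_{n\ge2}d_\alpha(n)n^{-1-t},\qquad Q(t)=t^\alpha\phi(t).
\]
Locally uniformly in $\alpha\ge1$,
\begin{equation}\label{eq:Q}
  Q(t)=1+O(t)\quad(t\to0),\qquad \phi(t)=O(2^{-t})\quad(t\to\infty).
\end{equation}
In particular, $Q(t)$ and $tQ(t)$ are bounded. Define
\[
  x_n=\log\log n,\qquad
  \nu_n=\frac{\Gamma(\alpha)d_\alpha(n)}{n(\log n)^\alpha},\qquad
  \nu=\sum_{n\ge2}\nu_n\delta_{x_n}.
\]

We use the continuity theorem in the following form \cite[Section~XIII.1]{Feller}: if the Laplace transforms of a sequence of positive measures on $[0,\infty)$ converge, for every $t>0$, to the finite Laplace transform of a measure $\mu$, then the measures converge vaguely to $\mu$.

\begin{lemma}\label{lem:nu}
We have $\sup_{L\in\R}\nu([L,L+1])<\infty$. The translates $\nu(L+\dd y)$ converge vaguely to Lebesgue measure as $L\to\infty$.
\end{lemma}

\begin{proof}
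Let $\mu_L=e^{-\alpha L}\sum_{n\ge2}n^{-1}d_\alpha(n)\,\delta_{e^{-L}\log n}$. Its Laplace transform is $t^{-\alpha}Q(e^{-L}t)$, which is bounded in $L$ and tends to $t^{-\alpha}$. Hence $\mu_L([1,e])$ is bounded, and $\mu_L\to s^{\alpha-1}\dd s/\Gamma(\alpha)$ vaguely. The substitution $s=e^y$ takes $\Gamma(\alpha)s^{-\alpha}\mu_L(\dd s)$ to $\nu(L+\dd y)$.
\end{proof}

Next put
\[
  g(x)=\frac{\exp(\alpha x/2-e^x)}{\sqrt{\Gamma(\alpha)}},\qquad
  k(x)=\Bigl(2\cosh\frac x2\Bigr)^{-\alpha}\le e^{-|x|/2}.
\]
Euler's integral for $\Gamma$ gives
\begin{equation}\label{eq:gk}
  \int_\R g(x-z)g(y-z)\dd z=k(x-y),\qquad
  \int_\R g(x)e^{i\xi x}\dd x=\frac{\Gamma(\alpha/2+i\xi)}{\sqrt{\Gamma(\alpha)}}.
\end{equation}
Thus, for $|\Im\xi|<\alpha/2$ and with $a_j=\alpha/2+j$,
\begin{equation}\label{eq:m}
  m(\xi):=\int_\R k(x)e^{i\xi x}\dd x
  =\frac{\Gamma(\alpha/2+i\xi)\Gamma(\alpha/2-i\xi)}{\Gamma(\alpha)}
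  =\Lambda\prod_{j\ge0}\Bigl(1+\frac{\xi^2}{a_j^2}\Bigr)^{-1}.
\end{equation}
The function $m$ is even. It decreases from $\Lambda$ to $0$ on $[0,\infty)$, with $m'<0$ on $(0,\infty)$. On the imaginary axis, $m(i\tau)$ increases strictly for $0\le\tau<\alpha/2$.

\subsection{Spectral preliminaries}

The index of a Fredholm operator is the dimension of its kernel minus the codimension of its range. The following two theorems can be found in \cite[Chapters~XI and~XII]{GGK}.

\begin{theorem}[Krein \cite{Krein}]\label{thm:Krein}
Let $\kappa\in L^1(\R)$, and let $W$ be the operator on $L^2(0,\infty)$ with kernel $\kappa(x-y)$. Consider the closed curve traced by $\int\kappa(x)e^{i\xi x}\dd x$ as $\xi$ runs from $-\infty$ to $\infty$, with the point $0$ included. Then $W-z$ is Fredholm if and only if $z$ is not on this curve. In that case its index is minus the winding number of the curve about $z$.
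\end{theorem}

\begin{theorem}[Analytic Fredholm theorem]\label{thm:AF}
Let $F$ be an analytic family of Fredholm operators on a connected open set $\Omega\subset\C$, and suppose that $F$ is invertible at one point. Then $F$ is invertible off a set with no accumulation point in $\Omega$, and $F^{-1}$ is meromorphic in $\Omega$.
\end{theorem}

We write $L^2=L^2(\R)$, and $\chi$ for the indicator function of $(0,\infty)$. The letter $C$ denotes a positive constant that may change from line to line.

\section{The operator \texorpdfstring{$T_\alpha$}{T-alpha} and its continuous spectrum}\label{sec:continuous}

\subsection{Boundedness, non-negativity, and injectivity}

The matrix \eqref{eq:matrix} can be written as
\begin{equation}\label{eq:T}
  T=\bigl(\sqrt{\nu_l\nu_n}\,k(x_l-x_n)\bigr)_{l,n\ge2}.
\end{equation}
Let $K$ be the integral operator on $\R$ with kernel
\begin{equation}\label{eq:K}
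  K(x,y)=\sum_{n\ge2}\nu_n\,g(x_n-x)g(x_n-y)=(st)^{\alpha/2}\phi(s+t)=k(x-y)Q(s+t),
\end{equation}
where $s=e^{-x}$ and $t=e^{-y}$. Since $0<K(x,y)\le Ck(x-y)$, it is bounded on $L^2$.

\begin{proof}[Proof of part~(1) of Theorem~\ref{thm:main}]
For $f\in L^2$ put $(Mf)_n=\sqrt{\nu_n}\,(g*f)(x_n)$. By \eqref{eq:K} and Tonelli's theorem, $\|Mf\|^2\le\langle K|f|,|f|\rangle$. So $M\colon L^2\to\ell^2$ is bounded and $M^*M=K$. By \eqref{eq:gk} and \eqref{eq:T}, $MM^*=T$. Thus $T$ is bounded and non-negative. Moreover,
\[
  (M^*a)(y)=t^{\alpha/2}\sum_{n\ge2}a_n\sqrt{d_\alpha(n)}\,n^{-1/2-t},\qquad t=e^{-y}.
\]
A Dirichlet series determines its coefficients, so $M^*$, and hence $T$, is injective.
\end{proof}

By the polar decomposition of $M$, the operator $T$ is unitarily equivalent to the restriction of $K$ to $(\ker K)^\perp$. We may therefore study the non-zero spectrum through either operator.

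\subsection{The continuous spectrum and its multiplicity}

Put $D(x,y)=K(x,y)-\chi(x)\chi(y)k(x-y)$. Then
\begin{equation}\label{eq:D}
  |D(x,y)|\le Ce^{-(|x|+|y|)/2}.
\end{equation}
Indeed, by symmetry we may assume $x\le y$, so that $e^{-x}\le s+t\le2e^{-x}$. By \eqref{eq:Q}, we have $|Q(s+t)-1|\le Ce^{-x}$ if $x>0$, and $Q(s+t)\le Ce^{x}$ if $x\le0$. In both cases $|D(x,y)|\le Ce^{-|x|-|x-y|/2}$, which implies \eqref{eq:D}.

Let $\omega(x)=\max(1,e^{x/4})$, and consider the Hilbert spaces
\[
  X=\{f:\omega f\in L^2\}\ \subset\ L^2\ \subset\ Y=\{f:f/\omega\in L^2\}.
\]
The space $X$ is dense in $L^2$, and the inner product of $L^2$ extends to a pairing between $Y$ and $X$. Since $\omega(x)/\omega(y)\le e^{|x-y|/4}$, the operator $K$ is bounded on $X$ and on $Y$, and $\langle Kf,u\rangle=\langle f,Ku\rangle$ for $f\in Y$ and $u\in X$.

\begin{lemma}\label{lem:index}
On $L^2$ we have $\sigma_{\rm ess}(K)=[0,\Lambda]$. There is a connected open set $\Omega$, with $\R\subset\Omega\subset\{|\Im\xi|<1/4\}$, such that $K-m(\xi)$ is Fredholm of index $-1$ on $X$ for every $\xi\in\Omega$.
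\end{lemma}

\begin{proof}
Split $L^2=L^2(0,\infty)\oplus L^2(-\infty,0)$. By \eqref{eq:D}, each of $K$ and $\omega K\omega^{-1}$ is a Hilbert--Schmidt perturbation of an operator $W\oplus0$, with $W$ as in Theorem~\ref{thm:Krein}. For $K$ we have $\kappa=k$, and the curve is $[0,\Lambda]$. This proves the first assertion.

For $\omega K\omega^{-1}$ we have $\kappa(x)=e^{x/4}k(x)$, and the curve $\mathcal C$ is traced by $m(\xi-i/4)$. By \eqref{eq:m},
\[
  \arg m(\xi-i/4)=\sum_{j\ge0}\Bigl(\arctan\frac{\xi}{a_j-1/4}-\arctan\frac{\xi}{a_j+1/4}\Bigr).
\]
This is odd in $\xi$. For $\xi>0$ it is an alternating series with strictly decreasing terms, so its sum lies in $(0,\pi/2)$. Thus $\mathcal C$ leaves $0$ through the lower half-plane, crosses the real axis only at $m(i/4)>\Lambda$, and returns to $0$ through the upper half-plane. Its winding number about each point of $m(\R)=(0,\Lambda]$ is $1$. Take for $\Omega$ the component of $\{\xi:|\Im\xi|<1/4,\ m(\xi)\notin\mathcal C\}$ that contains $\R$.
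\end{proof}

For $|\Im\xi|<1/4$, put $p_\xi(x)=\chi(x)e^{i\xi x}$. This is an analytic $Y$-valued function of $\xi$. We have $p_\xi\notin X$, while $p_\xi\in L^2$ if $\Im\xi>0$. By \eqref{eq:m}, the function $h_\xi=(K-m(\xi))p_\xi$ is given by
\[
  h_\xi(x)=\int_0^\infty D(x,y)e^{i\xi y}\dd y-\chi(x)\int_{-\infty}^0k(x-y)e^{i\xi y}\dd y .
\]
Both integrands are bounded by $Ce^{-|x|/2-|y|/4}$ where they occur. Hence $h_\xi$ is an analytic $X$-valued function of $\xi$. For $\xi\in\Omega$ define
\[
  F(\xi)\colon X\oplus\C\to X,\qquad F(\xi)(r,c)=(K-m(\xi))(r+cp_\xi)=(K-m(\xi))r+ch_\xi .
\]

\begin{lemma}\label{lem:F}
The operator $F(\xi)$ is invertible off a set $P$ with no accumulation point in $\Omega$, and $F^{-1}$ is meromorphic in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:index}, $F$ is an analytic family of Fredholm operators of index $0$. Choose $\xi\in\Omega$ with $\Im\xi>0$ and $m(\xi)\notin\R$. If $F(\xi)(r,c)=0$, then $r+cp_\xi\in L^2$ vanishes, because $K$ is self-adjoint. Since $p_\xi\notin X$, we get $c=0$ and $r=0$. So $F(\xi)$ is invertible, and Theorem~\ref{thm:AF} applies.
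\end{proof}

\begin{proof}[Proof of part~(2) of Theorem~\ref{thm:main}]
Lemma~\ref{lem:index} gives $\sigma_{\rm ess}(T)\setminus\{0\}=(0,\Lambda]$, and $\sigma_{\rm ess}(T)$ is closed. Hence $\sigma_{\rm ess}(T)=[0,\Lambda]$.

For $u\in X$ write $F(\xi)^{-1}u=(r(\xi),c(\xi))$, and put
\[
  \Phi_u(\xi)=\langle r(\xi)+c(\xi)p_\xi,u\rangle .
\]
This function is meromorphic in $\Omega$, with poles only in $P$. It equals $\langle(K-m(\xi))^{-1}u,u\rangle$ when $\Im\xi>0$ and $m(\xi)\notin\R$.

Let $U=m\bigl((0,\infty)\setminus P\bigr)$, an open subset of $(0,\Lambda)$ with countable complement. Take $\lambda=m(\xi)\in U$, with $\xi>0$. Since $m'(\xi)<0$, the local inverse of $m$ sends $\lambda-i\eps$ into the upper half-plane. Therefore, locally uniformly in $\lambda\in U$,
\[
  \rho_\lambda(u):=\lim_{\eps\downarrow0}\frac\eps\pi\bigl\|(K-\lambda+i\eps)^{-1}u\bigr\|^2=-\frac1\pi\Im\Phi_u(\xi).
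\]
By Stone's formula, the spectral measure of $u$ equals $\rho_\lambda(u)\dd\lambda$ on $U$. As $X$ is dense and $\sigma(K)\setminus U$ is countable, $\sigma_{\rm sc}(K)=\varnothing$.

For fixed $\lambda\in U$, $\rho_\lambda$ is a non-negative quadratic form on $X$. It vanishes on $(K-\lambda)X$, because $\|(K-\lambda+i\eps)^{-1}(K-\lambda)\|\le1$. Since $F(\xi)$ is onto, $X=(K-\lambda)X+\C h_\xi$. Thus $\rho_\lambda$ has rank at most one. Now write the absolutely continuous part of $K$ as multiplication by $\lambda$ on a direct integral $\int^\oplus\mathfrak h_\lambda\dd\lambda$, and choose a sequence $(u_i)$ in $X$ that is dense in $L^2$. For almost every $\lambda$, the vectors $u_i(\lambda)$ span a dense subspace of $\mathfrak h_\lambda$, and their Gram matrix is obtained by polarizing $\rho_\lambda$. Hence $\dim\mathfrak h_\lambda\le1$ almost everywhere.

Finally, $U\subset\sigma(K)$, so for some $u\in X$ the density $\rho_\lambda(u)$ does not vanish identically on $U$. On the real axis, $2i\Im\Phi_u(\xi)$ coincides with the meromorphic function $\Phi_u(\xi)-\overline{\Phi_u(\overline\xi)}$, so its zeros are isolated. Therefore $\dim\mathfrak h_\lambda=1$ for almost every $\lambda\in(0,\Lambda)$. These conclusions pass from $K$ to $T$.
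\end{proof}

\section{Absence of eigenvalues in the essential spectrum}\label{sec:embedded}

\subsection{Sign changes and reflection}

For a real function or sequence $w$, let $S(w)$ be its number of sign changes, zeros being ignored. That is, $S(w)$ is the supremum of the numbers $q$ such that $w$ takes non-zero values of alternating signs at $q+1$ increasing points; we set $S(0)=0$. We write $S(w;I)$ for this number on an interval $I$.

The first lemma is a classical form of Descartes' rule, with Laguerre's proof; see \cite[Part~V]{PolyaSzego} and \cite{Karlin}.

\begin{lemma}\label{lem:Descartes}
Let $y_1<y_2<\cdots$ be a finite or infinite sequence, and let $c=(c_i)$ be real. Suppose that $w(x)=\sum_ic_ik(x-y_i)$ converges absolutely for one $x$. Then it does so for every $x$, the function $w$ is real analytic, and $S(w)\le S(c)$.
\end{lemma}

\begin{proof}
Put $s=e^x$, $t_i=e^{y_i}$ and $b_i=c_it_i^{\alpha/2}$. Then $w(x)=s^{\alpha/2}G(s)$, where $G(s)=\sum_ib_i(s+t_i)^{-\alpha}$. This series converges absolutely and locally uniformly for $\Re s>0$.

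We prove $S(G;(0,\infty))\le S(b)$ by induction on $S(b)$, for all exponents $\alpha>0$ at once. The case $S(b)=0$ is clear. Otherwise choose a number $\tau$, different from all $t_i$, at which the first sign change of $b$ takes place. Then
\[
  \frac{\dd}{\dd s}\bigl[(s+\tau)^\alpha G(s)\bigr]=\alpha(s+\tau)^{\alpha-1}\sum_ib_i(t_i-\tau)(s+t_i)^{-\alpha-1}.
\]
The new coefficients have $S(b)-1$ sign changes. By the mean value theorem, differentiation lowers the number of sign changes by at most one.
\end{proof}

Fix $\lambda>0$. By a \emph{solution} we mean a real function $w$ on $\R$ such that
\begin{equation}\label{eq:solution}
  \lambda w(x)=\sum_{n\ge2}\nu_nw(x_n)k(x-x_n),\qquad x\in\R,
\end{equation}
with absolute convergence. Solutions are real analytic by Lemma~\ref{lem:Descartes}. The next lemma is the key step.

\begin{lemma}\label{lem:reflection}
Let $w$ be a solution that satisfies one of the following conditions.
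\begin{enumerate}
\item[(a)] The sequence $(w(x_n))_{n\ge2}$ has finitely many sign changes.
\item[(b)] For some $\xi>0$ and $\theta\in\R$, the function $w(x)-\cos(\xi x-\theta)$ and its derivative tend to $0$ as $x\to+\infty$.
\end{enumerate}
Then $w$ does not change sign on $(-\infty,x_2)$.
\end{lemma}

\begin{proof}
Suppose that $w$ takes both signs on $(-\infty,x_2)$. Then every alternating chain of points in $[x_2,\infty)$ can be extended by one point on the left.

In case (a), the values $w(x_n)$ do not all vanish, by \eqref{eq:solution}. Extending a longest alternating chain among the $x_n$ gives $S(w)>S\bigl((w(x_n))_{n\ge2}\bigr)$. This contradicts \eqref{eq:solution} and Lemma~\ref{lem:Descartes}.

In case (b), let $L_j=(\theta+j\pi)/\xi$. Choose $J$ so large that $L_J>x_2$ and that, for all $j\ge J$, we have $(-1)^jw(L_j)>1/2$ and $w$ has exactly one zero in $(L_j,L_{j+1})$. This is possible because, for large $j$, $w$ has no zero on the outer thirds of this interval and $w'$ has no zero on the middle third. The number $q=S(w;[x_2,L_J])$ is finite by analyticity, and
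\[
  S(w;[x_2,L_j])=q+j-J,\qquad j\ge J.
\]
A longest alternating chain in $[x_2,L_J]$ may be taken to end at $L_J$. Extending it on the left, we obtain points $y_0<\dots<y_q<L_J$ such that, for every $j\ge J$, the signs of $w$ alternate along
\begin{equation}\label{eq:chain}
  y_0,\ \dots,\ y_q,\ L_J,\ \dots,\ L_j .
\end{equation}

Put $L=L_j$. Cut the sum in \eqref{eq:solution} at $L$ and add its mirror image:
\[
  w_L(x)=\sum_{x_n<L}\nu_nw(x_n)\bigl[k(x-x_n)+k\bigl(x-(2L-x_n)\bigr)\bigr].
\]
The coefficients of this finite sum, read from left to right, form the sequence $(\nu_nw(x_n))_{x_n<L}$ followed by its reverse. Lemma~\ref{lem:Descartes} gives
\begin{equation}\label{eq:upper}
  S(w_L)\le2(q+j-J).
\end{equation}

We now compare $w_L$ with $\lambda w$. For $s\ge0$, and with the convention $\sgn0=1$,
\[
  R_j(s):=\lambda w(L-s)-w_L(L-s)=\int_\R\sgn(y)\,k(s+|y|)\,w(L+y)\,\nu(L+\dd y).
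\]
Since $w$ is bounded on $[x_2,\infty)$, the integrand is at most $Ce^{-(s+|y|)/2}$ in modulus on the support of the measure. By Lemma~\ref{lem:nu}, the tails of the integral are uniformly small, and
\begin{equation}\label{eq:R1}
  |R_j(s)|\le Ce^{-s/2},\qquad\text{with $C$ independent of $j$ and $s$.}
\end{equation}
As $j\to\infty$, we have $(-1)^jw(L+y)\to\cos\xi y$ locally uniformly, and $\nu(L+\dd y)\to\dd y$ vaguely. The limit measure does not charge the jump at $y=0$. Hence, for each fixed $s$,
\begin{equation}\label{eq:R2}
  (-1)^jR_j(s)\longrightarrow\int_\R\sgn(y)\,k(s+|y|)\cos(\xi y)\dd y=0,
\end{equation}
because the integrand is odd.

By \eqref{eq:R1}, $R_j(L-y_i)\to0$ for each $i$. By \eqref{eq:R1} and \eqref{eq:R2}, $R_j(l\pi/\xi)\to0$ uniformly over the integers $l\ge0$. At the points \eqref{eq:chain}, $|w|$ is bounded below by a positive constant independent of $j$. So, for large $j$, the signs of $w_L$ also alternate along \eqref{eq:chain}. Since $w_L(2L-x)=w_L(x)$, it follows that
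\[
  S(w_L)\ge2(q+1+j-J).
\]
This contradicts \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $w$ and $v\not\equiv0$ be solutions for the same $\lambda$. If $w-cv$ satisfies {\rm(a)} or {\rm(b)} for every $c\in\R$, then $w$ is a multiple of $v$.
\end{corollary}

\begin{proof}
By analyticity, $v$ has no zero on some open interval $I\subset(-\infty,x_2)$. If $w/v$ took two values on $I$, then $w-cv$ would change sign on $I$ for any $c$ strictly between them. By Lemma~\ref{lem:reflection}, $w/v$ is therefore constant on $I$. Analytic continuation completes the proof.
\end{proof}

\subsection{Exclusion of embedded eigenvalues}

To apply Corollary~\ref{cor:unique}, we need a solution that does not decay. For real $\xi$ put
\[
  c_\xi(x)=\chi(x)\cos\xi x,\qquad s_\xi(x)=\chi(x)\frac{\sin\xi x}{\xi},\qquad s_0(x)=\chi(x)x .
\]

\begin{lemma}\label{lem:existence}
Let $\xi\ge0$ and $\lambda=m(\xi)$. Then $Kf=\lambda f$ for some real function $f=r+Ac_\xi+Bs_\xi$ with $r\in X$ and $(A,B)\in\R^2\setminus\{(0,0)\}$.
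\end{lemma}

\begin{proof}
For real $\eta$ define
\[
  G(\eta)\colon X\oplus\C^2\to X,\qquad G(\eta)(r,A,B)=(K-m(\eta))(r+Ac_\eta+Bs_\eta).
\]
The last two terms contribute $A(h_\eta+h_{-\eta})/2$ and $B(h_\eta-h_{-\eta})/(2i\eta)$. Since $h_\eta$ is analytic in $X$, the family $G$ is well defined and norm continuous, including at $\eta=0$. By Lemma~\ref{lem:index}, each $G(\eta)$ is Fredholm of index $1$, and so has a non-trivial kernel.

Take $\eta_j>\xi$ with $\eta_j\to\xi$, and unit vectors $z_j=(r_j,A_j,B_j)\in\ker G(\eta_j)$. Then $G(\xi)z_j\to0$. As $G(\xi)$ is Fredholm, a subsequence of $(z_j)$ converges to a unit vector $(r,A,B)\in\ker G(\xi)$. Along this subsequence, $f_j=r_j+A_jc_{\eta_j}+B_js_{\eta_j}$ converges in $Y$ to $f=r+Ac_\xi+Bs_\xi$.

Suppose that $A=B=0$. Then $f=r$ is a non-zero element of $X$, and
\[
  m(\eta_j)\langle f_j,f\rangle=\langle Kf_j,f\rangle=\langle f_j,Kf\rangle=\lambda\langle f_j,f\rangle .
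\]
Since $m(\eta_j)\ne\lambda$, we get $\langle f_j,f\rangle=0$, and in the limit $f=0$. This contradiction shows that $(A,B)\ne(0,0)$. Now take the real or the imaginary part of $f$.
\end{proof}

\begin{proof}[Proof of part~(3) of Theorem~\ref{thm:main}]
By part~(1), $0$ is not an eigenvalue of $T$. Let $\lambda=m(\xi)\in(0,\Lambda]$, with $\xi\ge0$.

If $f\in Y$ is real and $Kf=\lambda f$, then \eqref{eq:K} gives
\begin{equation}\label{eq:ff}
  \lambda f(x)=\sum_{n\ge2}\nu_n(g*f)(x_n)\,g(x_n-x).
\end{equation}
Convolving with $g$ and using \eqref{eq:gk}, we see that $g*f$ is a solution of \eqref{eq:solution}. All sums and integrals here converge absolutely, because $K|f|\in Y$ and $g(x-\cdot)\in X$. By \eqref{eq:ff}, $g*f\not\equiv0$ if $f\ne0$. Note also that $g,g'\in L^2$, so for every $r\in L^2$ both $g*r$ and its derivative tend to $0$ at infinity.

Let $f$ be given by Lemma~\ref{lem:existence}, and put $w=g*f$. We have
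\[
  (g*p_\xi)(x)=e^{i\xi x}\int_{-\infty}^xg(y)e^{-i\xi y}\dd y .
\]
As $x\to+\infty$, the integral tends to $\Gamma(\alpha/2-i\xi)/\sqrt{\Gamma(\alpha)}\ne0$, and its derivative tends to $0$. So if $\xi>0$, we may rescale $f$ so that $w$ satisfies (b). If $\xi=0$, then
\[
  w(x)=(A+Bx)\int_\R g(y)\dd y-B\int_\R y\,g(y)\dd y+o(1),\qquad x\to+\infty .
\]
In this case $w$ eventually has one sign and stays away from $0$. In neither case does $w$ tend to $0$.

Now suppose that $Ku=\lambda u$ with $0\ne u\in L^2$. We may take $u$ real. Then $v=g*u$ is a non-zero solution, and $v,v'\to0$ at infinity. For every real $c$, the solution $w-cv$ satisfies (b) if $\xi>0$, and (a) if $\xi=0$. By Corollary~\ref{cor:unique}, $w$ is a multiple of $v$, and so tends to $0$. This is a contradiction.
\end{proof}

\section{Eigenvalues above the essential spectrum}\label{sec:above}

We first check that such eigenvalues occur, using the test function of \cite{MLZ}.

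\begin{example}\label{ex:two}
We have $\|T_2\|>\Lambda_2=1$.
\end{example}

\begin{proof}
Let $\alpha=2$ and $\eps>0$, and put $f(y)=t^\eps e^{-2t}$ with $t=e^{-y}$. Then $\|f\|^2=4^{-2\eps}\Gamma(2\eps)$. Integrating \eqref{eq:K} first over the segments $s+t=\text{const}$, we find
\[
  \frac{\langle Kf,f\rangle}{\|f\|^2}
  =\Bigl[4^\eps B(1+\eps,1+\eps)\Bigr]\Bigl[\frac{2^{2\eps}}{\Gamma(2\eps)}\int_0^\infty Q(t)\,t^{2\eps-1}e^{-2t}\dd t\Bigr],
\]
where $B$ is the beta function. The first factor is $1-(2-\log4)\eps+O(\eps^2)$. The trapezoidal rule for the convex function $u^{-1-t}$ gives $\zeta(1+t)\ge1/t+1/2$, so $Q(t)\ge1+t-\frac34t^2$. Hence the second factor is at least $1+\frac58\eps-\frac34\eps^2$. Since $2-\log4<0.62<\frac58$, the product exceeds $1$ for small $\eps$.
\end{proof}

\subsection{Finiteness and simplicity}

\begin{proof}[Proof of part~(4) of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:F}, $F(i\tau)$ is invertible for all sufficiently small $\tau>0$. Since $p_{i\tau}\in L^2$, the range of $K-m(i\tau)$ on $L^2$ then contains $X$. This range is therefore dense, so $m(i\tau)$ is not an eigenvalue. The numbers $m(i\tau)$ fill an interval $(\Lambda,\Lambda+\delta)$. The spectrum in $[\Lambda+\delta,\infty)$ is discrete and bounded, so there are only finitely many eigenvalues above $\Lambda$.

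Let $\lambda>\Lambda$, and let $a\in\ell^2$ be real with $Ta=\lambda a$. We show that $S(a)<\infty$ by the classical iteration argument of oscillation theory (compare \cite{GK}). The spectral projection $\Pi$ of $T$ for $[\lambda,\infty)$ is real and has finite rank. Finitely supported sequences are dense, so $\Pi b=a$ for some finitely supported real $b$. The rest of the spectral measure of $b$ is carried by $[0,\lambda)$, so $\lambda^{-j}T^jb\to a$ as $j\to\infty$. By \eqref{eq:T} and Lemma~\ref{lem:Descartes}, $T$ does not increase the number of sign changes of a real $\ell^2$ sequence. Hence $S(a)\le S(b)<\infty$.

Now put
\[
  w_a(x)=\lambda^{-1}\sum_{n\ge2}\sqrt{\nu_n}\,a_nk(x-x_n).
\]
The series converges absolutely at $x=x_2$, since the rows of $T$ lie in $\ell^2$, and hence for every $x$. We have $\sqrt{\nu_n}\,w_a(x_n)=a_n$. Thus $a\mapsto w_a$ is an injective linear map from the real eigenspace to solutions satisfying (a). By Corollary~\ref{cor:unique}, the real eigenspace has dimension at most one. As $T$ is real, every eigenvalue above $\Lambda$ is simple.
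\end{proof}

\subsection{The critical parameter}

The following inequality is deduced in \cite{MLZ} from results of Alzer. We give a direct proof.

\begin{lemma}\label{lem:zeta}
For $s>1$ we have $-\zeta'(s)\le\zeta(s)(\zeta(s)-1)$.
\end{lemma}

\begin{proof}
The function $h(u)=(1-e^{-u})^{-1}-u^{-1}$ increases on $(0,\infty)$, because $u<2\sinh(u/2)$, and $h(0+)=1/2$. For $a\in\{1,2\}$ and $t>0$,
\[
  \sum_{n\ge a}\Bigl(\frac an\Bigr)^{1+t}-\frac at=\frac1{\Gamma(1+t)}\int_0^\infty h(u/a)\,u^te^{-u}\dd u .
\]
The right side is at least $1/2$. Its derivative in $t$ is the covariance of the increasing functions $h(u/a)$ and $\log u$ under the probability measure $u^te^{-u}\dd u/\Gamma(1+t)$, and so is non-negative.

For $a=1$ this gives $\zeta(1+t)\ge1/t+\gamma$, where $\gamma=0.577\ldots$ is Euler's constant. For $a=2$ it shows that $Z(t)=2^t(\zeta(1+t)-1)$ satisfies $Z\ge1/t+1/4$ and $-Z'\le1/t^2$. Therefore
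\[
  \frac{-\zeta'(1+t)}{\zeta(1+t)-1}=\log2-\frac{Z'(t)}{Z(t)}\le\log2+\frac1t-\frac1{t+4}.
\]
For $t\le4$ the right side is at most $1/t+\log2-1/8<1/t+\gamma$. For $t\ge4$ it is at most $\log2+1/8<1$. In both cases it is less than $\zeta(1+t)$.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $1<\alpha<\beta$, then $\|T_\alpha\|/\Lambda_\alpha\le\|T_\beta\|/\Lambda_\beta$. The inequality is strict if $\|T_\alpha\|>\Lambda_\alpha$.
\end{lemma}

\begin{proof}
Consider the mixed matrix $\widetilde T=\bigl(\sqrt{\nu_{\beta,l}\nu_{\beta,n}}\,k_\alpha(x_l-x_n)\bigr)_{l,n\ge2}$. For finitely supported $a$,
\[
  \langle\widetilde Ta,a\rangle=\frac1{2\pi}\int_\R m_\alpha(\xi)\Bigl|\sum_n\sqrt{\nu_{\beta,n}}\,a_ne^{i\xi x_n}\Bigr|^2\dd\xi .
\]
The same formula holds for $T_\beta$, with $m_\beta$ in place of $m_\alpha$. The product in \eqref{eq:m} shows that $m_\alpha/\Lambda_\alpha\le m_\beta/\Lambda_\beta$ on $\R$. Hence
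\begin{equation}\label{eq:mixed}
  \|\widetilde T\|/\Lambda_\alpha\le\|T_\beta\|/\Lambda_\beta .
\end{equation}

By \eqref{eq:gk}, $\widetilde T$ is the Gram matrix of the functions $\sqrt{\nu_{\beta,n}}\,g_\alpha(x_n-\cdot)$. It therefore has the same norm as the operator $\widetilde K$ on $L^2$ with kernel
\[
  \sum_{n\ge2}\nu_{\beta,n}\,g_\alpha(x_n-x)g_\alpha(x_n-y)=(st)^{\alpha/2}\widetilde\phi(s+t),\qquad s=e^{-x},\quad t=e^{-y},
\]
where
\[
  \widetilde\phi(t)=\frac{\Gamma(\beta)}{\Gamma(\alpha)}\sum_{n\ge2}\frac{d_\beta(n)\,n^{-1-t}}{(\log n)^{\beta-\alpha}}
  =\frac{\Gamma(\beta)}{\Gamma(\alpha)\Gamma(\beta-\alpha)}\int_0^\infty u^{\beta-\alpha-1}\phi_\beta(t+u)\dd u .
\]

We show that $\widetilde\phi>\phi_\alpha$, by the computation of \cite{MLZ}. Put $\vartheta(t)=1-1/\zeta(1+t)\in(0,1)$, so that
\[
  \phi_\beta=(1-\vartheta)^{-\beta}-1=\sum_{j\ge1}\frac{\Gamma(j+\beta)}{\Gamma(\beta)\,j!}\,\vartheta^j .
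\]
Lemma~\ref{lem:zeta} says that $\vartheta'\ge-\vartheta$, so $\vartheta(t+u)\ge\vartheta(t)e^{-u}$. Integrating term by term, we obtain
\[
  \widetilde\phi(t)\ge\sum_{j\ge1}\frac{\Gamma(j+\beta)\,j^{\alpha-\beta}}{\Gamma(\alpha)\,j!}\,\vartheta(t)^j
  >\sum_{j\ge1}\frac{\Gamma(j+\alpha)}{\Gamma(\alpha)\,j!}\,\vartheta(t)^j=\phi_\alpha(t).
\]
The strict inequality holds because $(\log\Gamma)'(j+\sigma)>\log(j+\sigma-1)\ge\log j$ for $\sigma\ge1$, by the strict convexity of $\log\Gamma$.

Consequently $\langle\widetilde K|f|,|f|\rangle>\langle K_\alpha f,f\rangle$ for every non-zero $f\in L^2$. Thus $\|\widetilde T\|\ge\|T_\alpha\|$. If $\|T_\alpha\|>\Lambda_\alpha$, then $\|T_\alpha\|$ is an eigenvalue of $K_\alpha$, and taking for $f$ an eigenfunction gives strict inequality. The lemma now follows from \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of part~(5) of Theorem~\ref{thm:main}]
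By part~(2), $\|T_\alpha\|\ge\Lambda_\alpha$. We first show that equality holds for $\alpha$ near $1$. Let $1\le\alpha\le3/2$ and $s=e^{-x}$. By \eqref{eq:K},
\[
  \int_\R K_\alpha(x,y)\dd y=s^{\alpha/2}\int_0^\infty t^{\alpha/2-1}\phi_\alpha(s+t)\dd t=\Lambda_\alpha+s^{\alpha/2}I(\alpha,s),
\]
where
\[
  I(\alpha,s)=\int_0^\infty t^{\alpha/2-1}\bigl[\phi_\alpha(s+t)-(s+t)^{-\alpha}\bigr]\dd t .
\]
By \eqref{eq:Q}, $\int K_\alpha(x,y)\dd y\le Cs^{3/4}2^{-s}$ for $s\ge1$. So there is $s_0$, independent of $\alpha$, such that this integral is less than $\Lambda_\alpha$ for $s\ge s_0$.

Again by \eqref{eq:Q}, $|\phi_\alpha(t)-t^{-\alpha}|\le Ct^{-\alpha}\min(1,t)$, and this bound is non-increasing in $t$. Hence the integrand of $I$ is at most $C\min(t^{-3/4},t^{-3/2})$ in modulus. Thus $I$ is continuous on the compact set $[1,3/2]\times[0,s_0]$. Since $\phi_1(t)=\sum_{n\ge2}n^{-1-t}<1/t$, we have $I(1,s)<0$ on $[0,s_0]$. By compactness, $I(\alpha,s)<0$ on $[0,s_0]$ for all $\alpha\ge1$ close to $1$. For these $\alpha$, Schur's test gives $\|T_\alpha\|=\|K_\alpha\|\le\Lambda_\alpha$.

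Let $E=\{\alpha>1:\|T_\alpha\|>\Lambda_\alpha\}$. The norm $\|T_\alpha\|$ is the supremum of the norms of the finite sections of \eqref{eq:matrix}, and these depend continuously on $\alpha$. So $E$ is open. It omits a neighborhood of $1$, it contains $2$ by Example~\ref{ex:two}, and it is closed upwards by Lemma~\ref{lem:monotone}. Hence $E=(\alpha_*,\infty)$ for some $\alpha_*\in(1,2)$.

The ratio $\|T_\alpha\|/\Lambda_\alpha$ equals $1$ on $(1,\alpha_*]$. It exceeds $1$ on $E$, and increases strictly there by Lemma~\ref{lem:monotone}. So it increases strictly on $[\alpha_*,\infty)$, and these two properties determine $\alpha_*$. Finally, the spectrum above $\Lambda_\alpha$ is discrete, so it contains an eigenvalue exactly when $\alpha\in E$.
\end{proof}

\end{document}
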